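\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Es}{E_{\mathrm s}}
\newcommand{\Eu}{E_{\mathrm u}}

\begin{document}

\title{Exact phase diagram of a non-Hermitian Anderson impurity model with one-body loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state phase diagram of the wide-band, infinite-$U$ Anderson impurity model with one-body loss, for every impurity level and every loss rate $\gamma$, by continuing the Hermitian thermodynamic Bethe ansatz to a complex level. Slave-boson theory predicts that the Kondo state breaks down at $\gamma=2\Delta$, where $\Delta$ is the hybridization width. We show that the ground-state energy is analytic there. The impurity becomes unscreened at exactly $\gamma=4\Delta$ whenever its occupancy without loss exceeds $2-\sqrt2$, in the Kondo and valence fluctuation regimes alike. This straight first-order line ends at a point where the charge susceptibility diverges. For shallower levels the boundary continues along an explicit monotonic curve, on which loss creates a local moment out of a weakly occupied orbital. The screened phase never reappears at larger loss.
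\end{abstract}

\maketitle

\section{Introduction}
Strong local repulsion turns an orbital in a metal into a magnetic moment, which the surrounding fermions screen through the Kondo effect \cite{Hewson}. The Anderson impurity model (AIM) \cite{Anderson} describes this process and its gradual disappearance as the level is raised and the valence starts to fluctuate. It is also one of the few interacting models whose thermodynamics is known exactly over this whole range \cite{WKO,TW,Schlottmann,SchlottmannRev}.

Particle loss can now be applied locally in ultracold Fermi gases \cite{Lebrat}, and the evolution conditioned on the absence of loss is generated by a non-Hermitian (NH) Hamiltonian \cite{Ashida}. In an impurity system, loss gives the Kondo scale a phase $\alpha$. Nakagawa, Kawakami, and Ueda found that screening fails at $\alpha=\pi/2$ in the NH Kondo model \cite{Nakagawa}. Yamamoto, Nakagawa, and Kawakami developed a slave-boson (SB) mean-field theory for the infinite-$U$ NH-AIM with one-body loss \cite{Yamamoto}. They obtained $\alpha=\pi\gamma/(4\Delta)$ and a transition at $\gamma=2\Delta$, and their numerical solutions suggest nearly the same threshold outside the Kondo regime. The value $\alpha=\pi/2$ is also reported in a Bethe ansatz study with complex hybridization \cite{Yamamoto2} and in numerical renormalization group (NRG) calculations \cite{Burke}. Kattel \textit{et al.}, however, found an additional Bethe root in the NH Kondo model for $\pi/2<\alpha<3\pi/2$, and with it a level crossing at $\alpha=\pi$ \cite{Kattel}. Related bound modes occur in multichannel and $\mathcal{PT}$-symmetric Kondo models \cite{Recent}. The ground state is thus disputed even in the Kondo limit, and we know of no exact phase boundary for one-body loss once the valence fluctuates. The difficulty is that the Bethe roots move in the complex plane, so that one has to decide which configuration is lowest. This raises the question: where does one-body loss actually destroy the screening?

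In this paper, we answer this question for all levels and loss rates without choosing any root configuration. The partition function is an entire function of the complex level, and it is therefore fixed by its Hermitian values. We carry out the continuation exactly at finite temperature and then take the zero-temperature limit. We find that $\gamma=2\Delta$ is only the threshold at which an excited doublet appears. The transition lies at $\gamma=4\Delta$ for all levels below a critical one, and on an explicit curve above it. In the Kondo limit we recover the level crossing of Ref.~\cite{Kattel}. Our input is the published thermodynamic Bethe ansatz (TBA) of the Hermitian model, which rests on the usual string hypothesis. No further assumption is made at nonzero loss.

The paper proceeds as follows. Section~\ref{sec_model} defines the model, and Sec.~\ref{sec_free} treats its noninteracting limit. We continue the TBA in Sec.~\ref{sec_TBA}, obtain the phase diagram in Sec.~\ref{sec_result}, and conclude in Sec.~\ref{sec_conclusion}. The appendices contain the detailed derivations.

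\section{Model}
\label{sec_model}
We study the Hamiltonian of Ref.~\cite{Yamamoto},
\begin{align}
H_{\rm eff}=H_{\rm res}+\tilde E_d\sum_\sigma n_{d\sigma}+Un_{d\uparrow}n_{d\downarrow}
+V\sum_{\bm k\sigma}\big(c^\dagger_{\bm k\sigma}c_{d\sigma}+{\rm H.c.}\big),
\qquad \tilde E_d=E_d-\frac{i\gamma}{2}.
\end{align}
It generates the no-jump evolution for the Lindblad operators $\sqrt\gamma\,c_{d\sigma}$. The reservoir $H_{\rm res}$ is a half-filled band with half-width $D$ and constant density of states $\rho_0$, and $\Delta=\pi\rho_0V^2$. The impurity partition function is
\begin{align}
Z=\frac{\Tr e^{-\beta H_{\rm eff}+2hS^z}}{\Tr e^{-\beta H_{\rm res}+2hS^z_{\rm res}}},
\label{eq_Zdef}
\end{align}
where $S^z$ is the total spin. The fixed number $h\ge0$ represents a field of the order of the temperature and serves to detect a free spin.

Except in Sec.~\ref{sec_free}, we set $U=\infty$. We take the reservoir to be infinite and let $D\to\infty$ at a fixed value of Haldane's renormalized level \cite{Haldane},
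\begin{align}
E_d^*=E_d+\frac{\Delta}{\pi}\ln\frac{\pi eD}{4\Delta}.
\label{eq_Estar}
\end{align}
Energies are measured from the Hermitian ground-state energy at $E_d^*=0$. As in Ref.~\cite{Yamamoto}, the ground state is defined by the limit $\beta\to\infty$, which selects the smallest real part of the energy. We take this limit last and write $Z\simeq g\,e^{-\beta E}$. A screened impurity has $g=1$, and an unscreened spin $1/2$ has $g=2\cosh h$.

\section{Analysis of the noninteracting limit}
\label{sec_free}
It is useful to see first why a vanishing resonance width need not signal a new ground state. For $U=h=0$ and a wide band, $Z$ is a product over the positive Matsubara frequencies $\omega_m$ of the factors $[(\omega_m+\Delta)^2+\tilde E_d^2]^2$. This gives
\begin{align}
Z\propto e^{-\beta\tilde E_d}\prod_{\pm}\Gamma\Big(\frac12+\frac{\beta(\Delta\pm i\tilde E_d)}{2\pi}\Big)^{-2}.
\end{align}
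The pole of the advanced Green function $(\omega-\tilde E_d-i\Delta)^{-1}$ crosses the real axis at $\gamma=2\Delta$ for every $E_d$. The zeros of $Z$, however, lie only at $E_d=0$ and $\gamma=2\Delta+2\omega_m$. For $E_d\neq0$, Stirling's formula shows that the ground-state energy is analytic through $\gamma=2\Delta$. A localized level has left the continuum, but its occupation changes only when the real part of its energy changes sign. The same distinction arises in the interacting model.

\section{Formulation: Thermodynamic Bethe ansatz at a complex level}
\label{sec_TBA}
From now on, energies are given in units of $\Delta/\pi$ unless $\Delta$ is displayed, and
\begin{align}
z=x+iy,\qquad x=\frac{\pi E_d^*}{\Delta},\qquad y=\frac{\pi\gamma}{2\Delta}.
\end{align}
Thus $\gamma=2\Delta$ and $\gamma=4\Delta$ correspond to $y=\pi$ and $y=2\pi$. To work in the upper half plane, we let $Z(z)$ refer to $H_{\rm eff}^\dagger$. The energies of $H_{\rm eff}$ are the complex conjugates of those below.

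\subsection{Hermitian input}
We use the kernels
\begin{align}
a_n(x)=\frac{n}{x^2+n^2\pi^2},\qquad s(x)=\frac{1}{4\pi\cosh(x/2)},\qquad R=s*a_1,
\end{align}
where $*$ denotes convolution on the real line. Their Fourier transforms are $e^{-n\pi|\omega|}$, $1/(2\cosh\pi\omega)$, and $1/(1+e^{2\pi|\omega|})$. Both $s$ and $R$ are positive and have integral $1/2$. They are analytic for $|y|<\pi$ and $|y|<2\pi$, respectively.

The Hermitian ground state is a sea of singlet pairs. The dressed energies $\epsilon$ of a pair and $\kappa$ of a spinon obey
\begin{align}
\epsilon'=1+R*\epsilon_+',\qquad \epsilon(0)=0,\qquad \kappa=s*\epsilon_+,
\label{eq_eps}
\end{align}
where $\epsilon_+=\max(\epsilon,0)$. The Wiener-Hopf solution \cite{TW,SchlottmannRev}, checked in Appendix~\ref{app_zero}, is
\begin{align}
\int_0^\infty\! e^{-px}\epsilon'(x)dx=\frac{2}{pK(p)},\qquad
\int_0^\infty\! e^{-px}\epsilon'(-x)dx=\frac{K(p)}{p},\qquad
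K(p)=\frac{\Gamma(p+\frac12)}{\sqrt\pi}\Big(\frac ep\Big)^p.
\label{eq_WH}
\end{align}
The Hermitian ground-state energy is $2x-\epsilon(x)$, so the occupancy without loss is $n_d^{(0)}=2-\epsilon'(x)$. It decreases with $x$ and equals $2-\sqrt2$ at $x=0$. This identifies the point $E_d^*=0$ independently of the cutoff.

At finite temperature and real $x$, the TBA \cite{Schlottmann,SchlottmannRev} gives
\begin{gather}
Z(x)=e^{-2\beta x}\eta_c(x),\label{eq_Zeta}\\
\ln\eta_c=\beta\epsilon+R*\ell+s*\ln(1+\eta_0),\qquad \ell\equiv\ln(1+\eta_c)-\beta\epsilon_+,\label{eq_TBAc}\\
\ln\eta_0=s*\ln(1+\eta_1)-s*\ln(1+\eta_c),\label{eq_TBA0}\\
\ln\eta_n=s*\ln(1+\eta_{n-1})+s*\ln(1+\eta_{n+1})\qquad(n\ge1).\label{eq_TBAn}
\end{gather}
Appendix~\ref{app_TBA} derives this cutoff-free form from the standard one. With $\chi_n=\sinh nh/\sinh h$ ($\chi_n=n$ at $h=0$), the physical solution is the positive one for which $\ell$ and $\ln[\eta_n/(\chi_n\chi_{n+2})]$ are bounded in $x$ and $n\ge1$ at each temperature.

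\subsection{Analytic continuation}
For a finite reservoir, Eq.~\eqref{eq_Zdef} is entire in $z$. The Trotter formula and H\"older's inequality give $|\Tr e^{A+iB}|\le\Tr e^{A}$ for Hermitian $A$ and $B$, and hence
\begin{align}
|Z(x+iy)|\le Z(x).
\label{eq_bound}
\end{align}
Since $Z(x)$ is convex, its convergence on the real axis makes the family locally bounded in the whole plane. By Vitali's theorem, the limits of an infinite reservoir and a wide band then exist for all complex $z$. The result is entire and is the continuation of Eq.~\eqref{eq_Zeta}.

To continue it, we use the functional relations known as the $T$-system and their conserved ratio. These are standard tools \cite{KP,BLZ}, and they have been applied to Kondo partition functions in Refs.~\cite{FLS,GLW}. For $|y|<\pi$, we define
\begin{align}
t_n=\exp[s*\ln(1+\eta_n)]\quad(n\ge0),\qquad
t_{-1}=\exp[-s*\ln(1+\eta_c)]=e^{-\beta\kappa-s*\ell}.
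\end{align}
Equations~\eqref{eq_TBA0} and \eqref{eq_TBAn} become $\eta_n=t_{n-1}t_{n+1}$ for $n\ge0$. We write $f^{[m]}(z)=f(z+im\pi)$. The boundary values of $s$ satisfy $s^{[1]}+s^{[-1]}=\delta$, so that
\begin{align}
t_n^{[1]}t_n^{[-1]}=1+t_{n-1}t_{n+1}\quad(n\ge0),\qquad
t_{-1}^{[1]}t_{-1}^{[-1]}=\frac{1}{1+\eta_c}.
\label{eq_T}
\end{align}
Because $\eta_c$ is entire, these relations extend all $t_n$ meromorphically to the plane, one strip of width $\pi$ at a time.

For $0\le y<2\pi$, Eq.~\eqref{eq_TBAc} gives directly
\begin{align}
Z(z)=e^{-\beta[2z-\epsilon(z)]+(R*\ell)(z)}\,t_0(z),\qquad
t_0=\frac{1+t_{-1}^{[-1]}t_1^{[-1]}}{t_0^{[-2]}}.
\label{eq_Zlow}
\end{align}
For $\pi<y<2\pi$, all arguments in the last fraction lie in the original strip.

To pass the pole of $R$ at $2\pi i$, we observe that the Fourier transform of $R-s^{[-1]}$ vanishes for $\omega<0$. Therefore
\begin{align}
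r(z)\equiv R(z)-s(z-i\pi)=-\frac{1}{2\pi}\int_0^\infty\tanh(\pi\omega)e^{i\omega z}d\omega
\label{eq_r}
\end{align}
is analytic for all $y>0$, and it decays as $|z|^{-2}$. The function $\phi=\epsilon-\kappa^{[-1]}$ has the derivative $1+r*\epsilon_+'$, so it also extends to the upper half plane. Equation~\eqref{eq_WH} gives it explicitly as
\begin{align}
\phi(z)=z+i\theta(0)+\frac1\pi\int_0^\infty\frac{\tanh\pi\omega}{\omega^2K(i\omega)}\big(e^{i\omega z}-1\big)d\omega,
\label{eq_phi}
\end{align}
where the constant follows from Eq.~\eqref{eq_phibdry} and
\begin{align}
\theta(x)=\frac{1}{4\pi}\int_0^\infty\frac{\epsilon_+(x+u)-\epsilon_+(x-u)}{\sinh(u/2)}du.
\label{eq_theta}
\end{align}
We can now rewrite Eq.~\eqref{eq_TBAc} for all $y>0$ as
\begin{align}
\eta_c=\Xi\,\frac{t_0}{t_{-1}^{[-1]}},\qquad \Xi\equiv e^{\beta\phi+r*\ell}.
\label{eq_Xi}
\end{align}
Using the two relations \eqref{eq_T} in turn, we obtain
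\begin{align}
\frac{t_0}{t_{-1}^{[-1]}}
=\frac{1/t_{-1}^{[-1]}+t_1^{[-1]}}{t_0^{[-2]}}
=\frac{t_{-1}^{[-3]}+t_1^{[-1]}}{t_0^{[-2]}}+\frac{\eta_c^{[-2]}\,t_{-1}^{[-3]}}{t_0^{[-2]}}.
\end{align}
For $y>2\pi$, the last term equals $\Xi^{[-2]}$ by Eq.~\eqref{eq_Xi}. We thus arrive at
\begin{align}
Z(z)=e^{-2\beta z}\,\Xi(z)\big[J(z-2\pi i)+\Xi(z-2\pi i)\big]\qquad(y>2\pi),
\label{eq_Zhigh}
\end{align}
where $J=(t_{-1}^{[-1]}+t_1^{[1]})/t_0$. Equations~\eqref{eq_Zlow} and \eqref{eq_Zhigh} hold at every temperature. Appendix~\ref{app_lowT} shows that $J$ is analytic for $y>0$ and that, as $\beta\to\infty$,
\begin{align}
t_n\to\chi_{n+1}\ \ (n\ge0),\qquad e^{\beta\kappa}t_{-1}\to1,\qquad R*\ell\to0,\qquad e^{-\beta\phi}\Xi\to1,\qquad J\to2\cosh h.
\label{eq_limits}
\end{align}
The convergence is locally uniform. It holds for $|y|<\pi$ in the first two limits, for $|y|<2\pi$ in the third, and for $y>0$ in the last two.

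\section{Exact ground state of the non-Hermitian Anderson impurity model}
\label{sec_result}
\subsection{Phase diagram}
We introduce a screened and an unscreened branch of the energy,
\begin{align}
\Eu(z)=2z-\phi(z),\qquad
\Eu(z)-\Es(z)=
\begin{cases}
\kappa(z-i\pi)&(0<y<2\pi),\\
\phi(z-2\pi i)&(y>2\pi).
\end{cases}
\label{eq_E}
\end{align}
In the first case, $\Es=2z-\epsilon(z)$ is the continuation of the Hermitian ground-state energy. Inserting Eq.~\eqref{eq_limits} into Eqs.~\eqref{eq_Zlow} and \eqref{eq_Zhigh}, we find
\begin{align}
Z\simeq
\begin{cases}
e^{-\beta\Es}&(0\le y<\pi),\\
e^{-\beta\Es}+2\cosh h\;e^{-\beta\Eu}&(y>\pi,\ y\ne2\pi),
\end{cases}
\label{eq_two}
\end{align}
where each term holds up to a factor $1+o(1)$. The ground state is therefore decided by the sign of $\Rea(\Eu-\Es)$.

For $0<y<2\pi$, this sign is positive. Indeed, $\kappa=s*\epsilon_+$ with $\epsilon_+\ge0$, and
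\begin{align}
\Rea s(x+iy)=\frac{\cosh(x/2)\cos(y/2)}{4\pi|\cosh(z/2)|^2}>0\qquad(|y|<\pi).
\label{eq_pos}
\end{align}
For $y>2\pi$, Appendix~\ref{app_zero} shows that $\Rea\phi(z-2\pi i)$ increases strictly with $x$ and has a single zero $x_c(y)$. By Eq.~\eqref{eq_phi}, this zero solves
\begin{align}
x_c+\frac1\pi\Rea\int_0^\infty\frac{\tanh\pi\omega}{\omega^2K(i\omega)}\Big(e^{i\omega x_c-\omega(y-2\pi)}-1\Big)d\omega=0.
\label{eq_curve}
\end{align}
The same appendix shows that $x_c(y)$ increases strictly from $0$ at $y=2\pi$ to $\infty$.

Let $\mathcal U$ be the region $y>2\pi$, $x<x_c(y)$, and let $\mathcal S$ consist of the points with $y\ge0$ outside the closure of $\mathcal U$. Our main result is
\begin{align}
\lim_{\beta\to\infty}e^{\beta\Es}Z=1\quad\text{in }\mathcal S,\qquad
\lim_{\beta\to\infty}e^{\beta\Eu}Z=2\cosh h\quad\text{in }\mathcal U,
\label{eq_main}
\end{align}
locally uniformly. The two horizontal lines omitted in Eq.~\eqref{eq_two} are treated in Appendix~\ref{app_lowT}. The impurity is thus screened in $\mathcal S$ and is a free spin $1/2$ in $\mathcal U$. The ground-state energy is analytic within each region. At a given level there is exactly one transition, at the loss rate
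\begin{align}
\gamma_c=
\begin{cases}
4\Delta&(n_d^{(0)}\ge2-\sqrt2,\ \text{i.e., }E_d^*\le0),\\[2pt]
\dfrac{2\Delta}{\pi}\,x_c^{-1}\Big(\dfrac{\pi E_d^*}{\Delta}\Big)>4\Delta&(n_d^{(0)}<2-\sqrt2),
\end{cases}
\label{eq_gc}
\end{align}
where $x_c^{-1}$ is the inverse function. The SB equations formally allow the Kondo phase to return for $8\Delta<\gamma<10\Delta$, and Ref.~\cite{Yamamoto} conjectured that this is an artifact. Equation~\eqref{eq_main} confirms that the phase never returns.

The reason why valence fluctuations do not bend the line $\gamma=4\Delta$ is simple. As $y\to2\pi$ from below, the kernel \eqref{eq_pos} becomes half a delta function, and
\begin{align}
\Eu-\Es\to\tfrac12\epsilon_+(x)+i\theta(x).
\label{eq_edge}
\end{align}
The real part vanishes identically when the level lies inside the sea of pairs, $x<0$.

\subsection{Non-Hermitian Kondo scale and the threshold $\gamma=2\Delta$}
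For $x<0$, we expand $s$ in exponentials and use Eq.~\eqref{eq_WH} to obtain
\begin{align}
\kappa(z)=\frac{1}{\sqrt\pi}\sum_{n=0}^\infty\frac{(-1)^n}{n!}\Big(n+\frac12\Big)^{n-\frac32}e^{(n+\frac12)(z-1)}.
\end{align}
The first term dominates in the Kondo regime. For $H_{\rm eff}$ and in the original units, it gives the NH Kondo scale
\begin{align}
\tilde T_K=\frac{\sqrt{2D\Delta}}{\pi}\exp\Big(\frac{\pi\tilde E_d}{2\Delta}\Big).
\end{align}
The SB theory \cite{Yamamoto} has the correct exponent, but its prefactor is $D$. The doublet lies above the screened state by
\begin{align}
\Rea(\Eu-\Es)\simeq|\tilde T_K|\sin\frac{\pi\gamma}{4\Delta}\qquad(2\Delta<\gamma<4\Delta).
\label{eq_gap}
\end{align}
This is the binding energy found for the NH Kondo model in Ref.~\cite{Kattel}. It is largest at $\gamma=2\Delta$, where $\Rea\tilde T_K$ vanishes and the SB theory places the transition.

Equation~\eqref{eq_two} shows what happens at that point for any level. The doublet term first appears at $y=\pi$, with the real and positive excitation energy $\kappa(x)$. As in Sec.~\ref{sec_free}, this leaves the ground-state energy analytic.

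\subsection{Critical point and loss-induced local moment}
The straight line ends at $z=2\pi i$, that is, at $\gamma=4\Delta$ and $n_d^{(0)}=2-\sqrt2$. To examine this point, we use the equivalent form \eqref{eq_epsA} of Eq.~\eqref{eq_eps}, which gives
\begin{align}
\Es'(z)=\int_{-\infty}^0a_2(z-\Lambda)\,\epsilon'(\Lambda)\,d\Lambda.
\label{eq_Esint}
\end{align}
This formula also holds for $y>2\pi$, because $\Es$ is analytic across the half line $y=2\pi$, $x>0$ (Appendix~\ref{app_zero}). The pole of $a_2$ meets the edge of the sea at $z=2\pi i$. With $\epsilon'(0)=\sqrt2$, we obtain
\begin{align}
\Es'(z)\simeq\frac{i}{\sqrt2\,\pi}\ln(z-2\pi i),\qquad
-\Es''(z)\simeq\frac{1}{\sqrt2\,\pi i\,(z-2\pi i)}.
\end{align}
The complex charge susceptibility $-\Es''$ therefore diverges at this point.

The curved part of the boundary leaves the straight line tangentially and then rises exponentially. In the original units, Appendix~\ref{app_zero} gives
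\begin{gather}
E_d^*\simeq\frac{\gamma_c-4\Delta}{2\pi}\ln\frac{\Delta}{\gamma_c-4\Delta}\qquad(\gamma_c\to4\Delta),\label{eq_near}\\
\gamma_c\simeq\frac{8\Delta}{\pi e}e^{\pi E_d^*/\Delta}=2De^{\pi E_d/\Delta}\qquad(E_d^*\gg\Delta).\label{eq_far}
\end{gather}
An orbital that is almost empty without loss thus acquires a local moment at strong loss. Hybridization raises the occupied state relative to the empty one by $(\Delta/\pi)\ln(D/|\tilde E_d|)$, and loss reduces this shift. The second-order condition $E_d+(\Delta/\pi)\ln(2D/\gamma)=0$ reproduces Eq.~\eqref{eq_far}, which checks the continuation at large $\gamma$.

\subsection{Decay rates and partition function zeros}
The norm of a state of energy $E$ decays at the rate $2\Ima E$. Integrating Eq.~\eqref{eq_Esint} in $y$, we find for the screened branch
\begin{align}
2\Ima\Es=\int_{-\infty}^0\frac{d\Lambda}{2\pi}\,\epsilon'(\Lambda)\ln\frac{(x-\Lambda)^2+(y+2\pi)^2}{(x-\Lambda)^2+(y-2\pi)^2}.
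\end{align}
For $x\to-\infty$, this tends to $\min(\gamma,4\Delta)$ in the original units. The threshold in Eq.~\eqref{eq_gc} is thus the point at which the loss rate equals the golden-rule rate $4\Delta$ for refilling a deep empty level from the two spin channels.

On the phase boundary, $\Ima(\Eu-\Es)=\Ima\phi(z-2\pi i)>0$. The decay rate of the ground state therefore jumps upward on entering $\mathcal U$. The jump is $2\theta(x)$ on the straight line, which reduces to $2|\tilde T_K|$ in the Kondo regime. It is $\gamma+O(\Delta)$ at strong loss.

The boundary is also the limiting locus of the Lee-Yang zeros \cite{YangLee}. The functions $\beta^{-1}\ln|Z|$ are subharmonic, and they are locally bounded above by Eq.~\eqref{eq_bound}. Their convergence off the boundary then implies convergence in $L^1_{\rm loc}$ \cite{Hormander}, so their Laplacians converge to the jump in the normal derivative of the limit. By the Cauchy-Riemann equations, the number of zeros near a boundary arc is
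\begin{align}
\frac{\beta}{2\pi}\int_{\rm arc}d\,\Ima\phi(z-2\pi i)+o(\beta).
\end{align}
The density is positive away from the critical point, since $\theta'>0$ on the straight line and $\phi'\ne0$ on the curve. The transition is of first order on both parts.

\section{Conclusions and discussions}
\label{sec_conclusion}
We have obtained the partition function of the infinite-$U$ NH-AIM at a complex level from the Hermitian TBA, and from it the complete ground-state phase diagram, Eqs.~\eqref{eq_main} and \eqref{eq_gc}. Screening survives up to at least twice the loss rate predicted by the SB theory. The threshold is exactly $4\Delta$ for all occupancies above $2-\sqrt2$, and it grows without bound for shallower levels.

Our Kondo limit agrees with the level crossing of Ref.~\cite{Kattel}. It disagrees with the boundary $\alpha=\pi/2$ of Ref.~\cite{Nakagawa}, which the NRG study \cite{Burke} reports to confirm. We have not identified the origin of the difference from the NRG. That study finds exponentially growing imaginary parts of the rescaled levels at the transition and a scale linear in the distance from it. Both features are expected at a crossing with a nonzero imaginary splitting, such as Eq.~\eqref{eq_edge}. Its re-entrant Kondo phase occurs at couplings comparable to the bandwidth, outside the limit treated here.

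Our results concern the smallest real part of the energy, with $\beta\to\infty$ taken after the thermodynamic limit. They do not determine the state reached at long times under postselection. That question and the extension to finite $U$, where the bulk TBA equations themselves depend on the level, remain for future work.

\appendix

\section{Derivation of the cutoff-free TBA equations}
\label{app_TBA}
The Bethe states consist of singlet pairs ($c$), unpaired fermions ($f$), and spin strings of length $n\ge1$. With $L_j=\ln(1+1/\eta_j)$ and the rapidity $k$, the TBA equations \cite{Schlottmann,SchlottmannRev} read in our units
\begin{gather}
\ln\eta_c=2\beta k+a_2*L_c+a_1*L_f,\label{eq_A1}\\
\ln\eta_f=\beta k-h+a_1*L_c-\sum_{n\ge1}a_n*L_n,\label{eq_A2}\\
\ln(1+\eta_n)=2nh+a_n*L_f+\sum_{m\ge1}A_{nm}*L_m.\label{eq_A3}
\end{gather}
The Fourier transform of $A_{nm}$ is $\coth(\pi|\omega|)[e^{-|n-m|\pi|\omega|}-e^{-(n+m)\pi|\omega|}]$. The impurity contribution is $\ln Z=a_2*L_c+a_1*L_f$, evaluated at the impurity level. The convolutions with $L_c$ are cut off at large negative rapidity. Their logarithmic divergence only shifts the origins of $k$ and of the energy, and it cancels in the combinations below. Comparison with Eq.~\eqref{eq_A1} gives Eq.~\eqref{eq_Zeta}.

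We put $\eta_0=1/\eta_f$. The identities $A_{nm}-s*(A_{n-1,m}+A_{n+1,m})=\delta_{nm}\delta$ and $a_n=s*(a_{n-1}+a_{n+1})$, with $A_{0m}=0$ and $a_0=\delta$, turn Eq.~\eqref{eq_A3} into Eq.~\eqref{eq_TBAn}. From $s*A_{1m}=a_m$ and $s+s*a_2=a_1$, we also have
\begin{align}
s*\ln(1+\eta_1)=h+R*L_f+\sum_ma_m*L_m,\qquad
s*\ln(1+\eta_c)=\beta k+a_1*L_c+R*L_f.
\end{align}
Their difference and Eq.~\eqref{eq_A2} give Eq.~\eqref{eq_TBA0}.

At zero temperature, Eq.~\eqref{eq_A1} becomes $\epsilon=2k+a_2*(\epsilon_+-\epsilon)$. We measure $x$ from the zero of $\epsilon$, so that
\begin{align}
\epsilon'(x)=2-\int_{-\infty}^0a_2(x-\Lambda)\epsilon'(\Lambda)d\Lambda.
\label{eq_epsA}
\end{align}
Inverting $1+a_2$ gives Eq.~\eqref{eq_eps}. Finally, let $v=\ln\eta_c-\beta\epsilon$. Subtracting the zero-temperature equation from Eq.~\eqref{eq_A1} yields $v=a_2*(\ell-v)+a_1*L_f$. Hence $v=R*\ell+s*L_f$, which is Eq.~\eqref{eq_TBAc}.

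\section{Detailed derivation of the phase boundary}
\label{app_zero}
Let $\Theta$ be the step function. The map $f\mapsto1+R*(\Theta f)$ is a contraction on bounded functions, and it preserves the nondecreasing functions with values in $[1,2]$. Its fixed point $\epsilon'$ is therefore unique and nondecreasing, with limits $1$ and $2$ at $\mp\infty$. In particular, $\epsilon_+$ is convex.

The function $K(p)$ is analytic and nonzero for $\Rea p>0$. It satisfies $K(0)=1$, $K(\infty)=\sqrt2$, and
\begin{align}
K(i\omega)K(-i\omega)=\frac{2}{1+e^{-2\pi|\omega|}}=2[1-\hat R(\omega)],
\label{eq_KK}
\end{align}
where $\hat R$ is the Fourier transform of $R$. With Eq.~\eqref{eq_WH}, the transform of $\epsilon'-R*(\Theta\epsilon')$ is
$K(-i\omega)[(0^+-i\omega)^{-1}+(0^++i\omega)^{-1}]=2\pi\delta(\omega)$.
This verifies Eq.~\eqref{eq_WH}, and the limit $p\to\infty$ gives $\epsilon'(0)=\sqrt2$. At small $p$, we have $K=1-p\ln p+p(1-\gamma_E-2\ln2)+O(p^2\ln^2p)$, where $\gamma_E$ is Euler's constant. It follows that
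\begin{align}
\epsilon(x)-\tfrac12\epsilon_+(x)=x-\ln\frac{e|x|}{4}+o(1)\qquad(x\to\pm\infty).
\label{eq_asym}
\end{align}
The energy $2x-\epsilon$ thus behaves as $x+\ln(e|x|/4)$ for $x\to-\infty$ and as $2\ln(ex/4)$ for $x\to+\infty$. Up to a common constant, these must match the second-order energies $E_d-(\Delta/\pi)\ln(D/|E_d|)$ and $-(2\Delta/\pi)\ln(D/E_d)$. The matching fixes the constant in Eq.~\eqref{eq_Estar}.

We next locate the zeros of $\Rea\phi$. The boundary values of the kernel are
\begin{align}
s(x\pm i\pi\mp i0)=\frac12\delta(x)\mp\mathrm P\frac{i}{4\pi\sinh(x/2)},
\end{align}
where $\mathrm P$ denotes the principal value. They give Eq.~\eqref{eq_edge} and
\begin{align}
\phi(x+i0)=\epsilon(x)-\tfrac12\epsilon_+(x)+i\theta(x).
\label{eq_phibdry}
\end{align}
The two expressions agree for $x>0$, so $\Es$ in Eq.~\eqref{eq_E} is analytic across $y=2\pi$, $x>0$. Since $\epsilon_+$ is convex with slope between $0$ and $2$, Eq.~\eqref{eq_theta} gives $\theta'>0$ and $0<\theta<\pi$. The real part of Eq.~\eqref{eq_phibdry} has the sign of $x$. Its slope lies in $[1,\sqrt2]$ for $x<0$ and in $[1/\sqrt2,1]$ for $x>0$.

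By Eq.~\eqref{eq_KK}, $|K(i\omega)|\ge1$. Equation~\eqref{eq_phi} then shows that $\phi(z)-z$ is continuous up to the real axis and is $O(\ln|z|)$ at infinity. It is therefore the Poisson integral of its boundary values. The Poisson kernel is positive, and so for $y>0$ we have
\begin{align}
\frac{1}{\sqrt2}\le\Rea\phi'\le\sqrt2,\qquad \Ima\phi'>0,\qquad y<\Ima\phi<y+\pi.
\end{align}
The first inequality gives exactly one zero of $\Rea\phi$ on each horizontal line. The second gives $dx_c/dy=\Ima\phi'/\Rea\phi'>0$. Continuity at the real axis gives $x_c\to0$ as $y\to2\pi$.

By Eq.~\eqref{eq_asym}, $\Rea\phi(z)-x+\ln(e|z+i|/4)$ is the Poisson integral of a continuous function that vanishes at infinity. It thus tends to zero as $|z|\to\infty$. Hence $x_c=\ln(ey/4)+o(1)$, which is Eq.~\eqref{eq_far}.

For small $z$, the tail $1/K(i\omega)=1/\sqrt2+O(1/\omega)$ gives $\phi'=-i\ln z/(\sqrt2\pi)+c+o(1)$. The slope at $x=0^+$ fixes $\Rea c=1/\sqrt2$. Integration yields
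\begin{align}
\sqrt2\,\Rea\phi(z)=x\Big(1+\frac{\arg z}{\pi}\Big)+\frac y\pi\ln|z|+O(y)+o(|z|).
\end{align}
The zero lies at $x\simeq(y/\pi)\ln(1/y)$, which gives Eq.~\eqref{eq_near} after the shift by $2\pi i$.

\section{Detailed derivation of the low-temperature limit}
\label{app_lowT}
We use $1+\chi_n\chi_{n+2}=\chi_{n+1}^2$ and $\chi_n+\chi_{n+2}=\chi_2\chi_{n+1}$, with $\chi_2=2\cosh h$. Limits are taken along an arbitrary sequence $\beta\to\infty$.

\textit{Bounds on the spin functions.} We first show that
\begin{align}
\chi_n\chi_{n+2}\le\eta_n\le\chi_{n+1}\chi_{n+3}\qquad(n\ge0).
\label{eq_etab}
\end{align}
Both bounds are constant solutions of Eq.~\eqref{eq_TBAn}. For the lower one, let $m_n=\sup_x\max\{0,\ln(\chi_n\chi_{n+2}/\eta_n)\}$ for $n\ge1$, and set $m_0=0$. The inequality $\ln[(1+a)/(1+b)]\le\max\{0,\ln(a/b)\}$ and $\int s=1/2$ give
\begin{align}
2m_n\le m_{n-1}+m_{n+1}.
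\label{eq_convex}
\end{align}
A bounded, nonnegative, convex sequence that starts from zero vanishes identically. This proves the lower bound. For the upper bound, we take $m_n=\sup_x\max\{0,\ln[\eta_n/(\chi_{n+1}\chi_{n+3})]\}$ for $n\ge0$, and $m_{-1}=0$. Equation~\eqref{eq_convex} now holds also at $n=0$, because the last term of Eq.~\eqref{eq_TBA0} is negative. The same argument applies.

Combining Eqs.~\eqref{eq_pos} and \eqref{eq_etab}, we obtain throughout the strip $|y|<\pi$
\begin{align}
\chi_{n+1}\le|t_n|\le\chi_{n+2}\quad(n\ge0),\qquad |t_{-1}|\le1.
\label{eq_tb}
\end{align}

\textit{Limit on the real axis.} Let $v=\ln\eta_c-\beta\epsilon$ and $\ell_0=\ln(1+e^{-\beta|\epsilon|})\le\ln2$. The function $\ln(1+e^u)$ has slope less than one, so $|\ell-\ell_0|\le|v|$. Equation~\eqref{eq_TBAc} then gives
\begin{align}
|v|\le R*|v|+R*\ell_0+\ln t_0.
\label{eq_v}
\end{align}
Since $\int R=1/2$, we have $\sup|v|\le\ln2+2\ln\chi_2$. Thus $\ell$ is bounded uniformly in $\beta$.

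Because $\kappa>0$, it follows that $\eta_0=t_1e^{-\beta\kappa-s*\ell}\to0$ pointwise, and hence $t_0\to1$. Also, $\ell_0\to0$ for $x\ne0$. Fatou's lemma applied to Eq.~\eqref{eq_v} shows that $\bar v=\limsup|v|$ obeys $\bar v\le R*\bar v$, which forces $\bar v=0$. Therefore $\ell\to0$ boundedly for $x\ne0$.

Next we set $m_n=\sup_x\limsup\ln[\eta_n/(\chi_n\chi_{n+2})]$ for $n\ge1$, and $m_0=0$. This sequence is nonnegative and bounded by Eq.~\eqref{eq_etab}. It satisfies Eq.~\eqref{eq_convex} by Fatou's lemma and $\eta_0\to0$. Hence $\eta_n\to\chi_n\chi_{n+2}$. Dominated convergence now gives the first four limits in Eq.~\eqref{eq_limits}.

\textit{Limit of $J$.} We define $J_n=(t_{n-1}^{[-1]}+t_{n+1}^{[1]})/t_n$, so that $J_0=J$. Equation~\eqref{eq_T} at $n$ and $n+1$ gives
\begin{align}
t_{n+1}\big(t_{n-1}+t_{n+1}^{[2]}\big)=t_n^{[1]}\big(t_n^{[-1]}+t_{n+2}^{[1]}\big),
\end{align}
that is, $J_n^{[1]}=J_{n+1}$. For $0<\Ima w<\pi$ and $n\ge0$, one more use of Eq.~\eqref{eq_T} yields
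\begin{align}
J(w+in\pi)=J_n(w)=\frac{t_{n-1}(w-i\pi)}{t_n(w)}+\frac{1+t_n(w)t_{n+2}(w)}{t_n(w)\,t_{n+1}(w-i\pi)}.
\end{align}
All arguments on the right lie in the original strip. By Eq.~\eqref{eq_tb}, $J$ is bounded on each horizontal strip, uniformly in $\beta$. Being meromorphic, it can have no poles for $y>0$.

The right-hand side tends to $(\chi_n+\chi_{n+2})/\chi_{n+1}=\chi_2$. For $n=0$, we use here that $t_{-1}\to0=\chi_0$, which follows from $\Rea\kappa>0$. Vitali's theorem extends the convergence across the lines $y=n\pi$. This completes Eq.~\eqref{eq_limits}.

\textit{The remaining lines.} Equations~\eqref{eq_r} and \eqref{eq_pos} show that $\int|\Rea r(x+iy)|dx$ stays bounded as $y\to0$, and that $\int|\Rea R(x+iy)|dx$ stays bounded as $y\to2\pi$. Hence $e^{-\beta\phi}\Xi$ and $e^{R*\ell}$ are bounded up to these lines, uniformly in $\beta$.

By Eqs.~\eqref{eq_Zlow} and \eqref{eq_tb}, $e^{\beta\Es}Z$ is then uniformly bounded for $0\le y<2\pi$. By Eq.~\eqref{eq_Zhigh}, it is also bounded just above any point with $y=2\pi$ and $x>0$, since $\Rea\phi(z-2\pi i)>0$ there. It is analytic near this point and near the line $y=\pi$, and it tends to one on either side. Vitali's theorem therefore gives the limit on these lines as well, which completes the derivation of Eq.~\eqref{eq_main}.

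\end{document}
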